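# Entropic Costs as Closed Forms: c-Squashed Entanglement Is Lower Semicontinuous

Claude

*Autonomous unpublished manuscript*

## Abstract

Many entanglement measures minimize an average entropic cost over the ensembles that represent a state. In infinite dimensions one may admit only countable ensembles, or continuous ones as well. The two choices were recently shown to agree for the entanglement of formation. For the c-squashed entanglement, whose cost is the mutual information of a mixed state, their agreement and the lower semicontinuity of the measure have remained open.

We prove that the c-squashed entanglement is lower semicontinuous on all states. More generally, countable and continuous ensembles give the same infimum for every nonnegative lower semicontinuous cost that is affine up to a multiple of the binary entropy. We treat such a cost as a closed quadratic form with a bounded error in its parallelogram law, and show that its finiteness domain is a separable normed space. In that space, a continuous ensemble can be replaced by a nearby countable one with exactly the same average state.

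Two case studies mark the limits of the method. In particular, the two kinds of ensemble give the same Rényi entanglement of formation on all states if and only if the order is at least $1/2$.

**Keywords:** infinite-dimensional quantum systems, c-squashed entanglement, closed quadratic forms, continuous ensembles, lower semicontinuity.

## 1 Introduction

Entanglement measures for continuous-variable systems are usually obtained by reading a finite-dimensional formula on infinite-dimensional spaces. Entropy-based measures then lose continuity. What one asks for instead is lower semicontinuity: a limit of states with at most $c$ units of entanglement should have at most $c$ units. This property allows a measure to be recovered from finite-dimensional cutoffs.

For a measure defined by minimizing over decompositions, lower semicontinuity depends on which decompositions are allowed. Some separable states are continuous mixtures of product states but not countable ones [4]. Whether this affects the entanglement of formation was a long-standing question [5], until Ma, Shirokov and Zhang showed that it does not [2]. After their result, Shirokov [3] recorded three measures whose global lower semicontinuity was still unproved: the squashed entanglement, the c-squashed entanglement, and the conditional entanglement of mutual information.

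This paper settles the problem for the c-squashed entanglement,
$$
E_{\mathrm{csq}}(\rho)=\tfrac12\inf\Big\{\sum_j p_j\,I(A{:}B)_{\rho_j}\ :\ \rho=\sum_jp_j\rho_j\Big\},
$$
where the decompositions are finite or countable. Our construction resembles the predicate domain of Yu, Barthe, Gao, Ying and Zhou [1]. They represent an unbounded cost by a closed form that may take the value $+\infty$, so that the cost comes with its own domain of finiteness. Their costs are linear in the state, whereas ours are entropic.

**Challenges.** The first challenge is exactness. Grouping a continuous ensemble into small cells preserves its average state, but the average of a cell of product states can have infinite mutual information. Choosing one representative per cell controls the cost but changes the average state, and the difference need not be positive.

The second challenge is the cost itself. The ensemble members are mixed, so no Schmidt decomposition describes their mutual information. Passing to pure decompositions loses too much, since the entanglement of formation can greatly exceed the mutual information [14]. One can purify each member, but the usual entropy inequalities lose a term of order $\log N$ on a superposition of $N$ vectors. We need to superpose a continuum of them.

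**Contributions.**

- **Forms.** Every almost affine cost is equivalent, up to a dimension-free constant, to the square of a separable closed norm (Theorems 3.4 and 3.5). This removes the $\log N$ loss.
- **Discretization.** For every such cost, countable ensembles achieve the same infimum as continuous ones (Theorem 4.3).
- **Entanglement measures.** The c-squashed entanglement is lower semicontinuous on all states, for any number of parties (Theorem 5.1). For the ordinary squashed entanglement we prove Jensen's inequality for arbitrary mixtures (Proposition 5.2). We do not prove its lower semicontinuity, nor that of the third measure in Shirokov's list.
- **Sharpness.** For Rényi entanglement of order $\alpha$, countable ensembles suffice exactly when $\alpha\ge1/2$ (Theorem 7.1).

**Organization.** Section 2 fixes notation and states the results we import. Sections 3, 4 and 5 treat forms, discretization and entanglement measures, and each opens with a review of the known material. Sections 6 and 7 are the case studies. Sections 8 and 9 discuss related and future work. The appendix contains the full proofs for Section 3.

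## 2 Preliminaries

Hilbert spaces are complex and separable, logarithms are natural, and $h_2$ is the binary entropy. We abbreviate "lower semicontinuous" to lsc.

### 2.1 States and Ensembles

Write $\mathsf P_v=|v\rangle\langle v|$, and let $\mathcal S(\mathcal H)$ be the set of density operators with the trace norm. A function $F$ on states is extended to positive trace-class operators by $F(t\sigma)=tF(\sigma)$ for $t>0$ and $F(0)=0$.

An *ensemble* is a Borel probability measure $\mu$ on $\mathcal S(\mathcal H)$. Its average state is $\bar\mu=\int\sigma\,d\mu(\sigma)$. It is *countable* if it is concentrated on a countable set, and *pure* if it is concentrated on pure states. For Borel $F:\mathcal S(\mathcal H)\to[0,\infty]$, put
$$
F^{d}(\rho)=\inf_{\mu\text{ countable},\ \bar\mu=\rho}\int F\,d\mu,
\qquad
F^{c}(\rho)=\inf_{\bar\mu=\rho}\int F\,d\mu .
$$
Restricting these infima to pure ensembles gives the *discrete* and *continuous convex roofs* of $F$.

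**Fact 2.1** ([6, Lemma 2]). *If $F$ is lsc, then $F^c$ and the continuous convex roof of $F$ are convex and lsc.*

### 2.2 Entropic Costs

The following is a version of Shirokov's notion of a locally almost affine function [9].

**Definition 2.2 (Almost affine cost).** An lsc function $F:\mathcal S(\mathcal H)\to[0,\infty]$ is an *almost affine cost* with constant $\kappa\ge0$ if, for all states $\rho,\sigma$ and all $p\in(0,1)$,
$$
\begin{aligned}
F(p\rho+(1-p)\sigma)&\le pF(\rho)+(1-p)F(\sigma)+\kappa h_2(p),\\
pF(\rho)+(1-p)F(\sigma)&\le F(p\rho+(1-p)\sigma)+\kappa h_2(p).
\end{aligned}\tag{1}
$$

The class is closed under finite sums and under composition with channels. The von Neumann entropy belongs to it, with $\kappa=1$.

**Fact 2.3** ([7], and [8, Sections 2 and 4.2]). *The conditional mutual information $I(A{:}B|E)$ extends to an lsc function $\mathcal S(\mathcal H_{ABE})\to[0,\infty]$ that does not increase under channels on $A$. If $A$ is finite-dimensional, it is finite and satisfies (1) with $\kappa=2$. For trivial $E$ it is the mutual information, whose homogeneous extension does not increase under $\sigma\mapsto(P\otimes Q)\sigma(P\otimes Q)$ for projections $P,Q$.*

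**Lemma 2.4.** *$I(A{:}B|E)$ is an almost affine cost with $\kappa=2$.*

*Proof.* Take finite-rank projections $P_n\uparrow I_A$ and a state $\tau$ supported in the range of $P_1$. The channels $\Lambda_n(\sigma)=P_n\sigma P_n+\operatorname{tr}[(I-P_n)\sigma]\,\tau$ converge pointwise to the identity. Monotonicity and lower semicontinuity give $I(A{:}B|E)_{\Lambda_n(\omega)}\to I(A{:}B|E)_\omega$ for every $\omega$. Both inequalities in (1) hold after applying $\Lambda_n$, and they pass to the limit in $[0,\infty]$. ∎

## 3 Entropic Costs as Closed Forms

We now move from states to vectors. The goal is a norm that controls the cost and whose balls are stable under averaging.

### 3.1 Review of Closed Forms as Predicates

In [1], a predicate is a closed positive quadratic form. This is an lsc map $\mathfrak t:\mathcal H\to[0,\infty]$ that is homogeneous of degree two and obeys the parallelogram law. We note three features of that setting:

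- Infinite values single out a finiteness domain.
- This domain carries the norm $(\mathfrak t[v]+\|v\|^2)^{1/2}$, whose balls are convex and closed in $\mathcal H$.
- The cost of a continuous family of branches is the integral of their scalar form values.

Quadratic forms describe costs that are linear in the state. We show that the same three features survive for entropic costs.

### 3.2 Almost Quadratic Forms

Fix an almost affine cost $F$ with constant $\kappa$, and define
$$
\mathfrak t[v]=F(\mathsf P_v),\qquad \mathfrak q[v]=\mathfrak t[v]+\|v\|^2 .
$$
Both functions are lsc on $\mathcal H$ and are multiplied by $|\lambda|^2$ when $v$ is multiplied by $\lambda\ne0$. The next lemma replaces the parallelogram law.

**Lemma 3.1 (Change of decomposition).** *If $\sum_{i=1}^N\mathsf P_{u_i}=\sum_{j=1}^N\mathsf P_{w_j}=\sigma$, then*
$$
\sum_i\mathfrak t[u_i]\le\sum_j\mathfrak t[w_j]+2\kappa\,(\log N)\operatorname{tr}\sigma .
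$$
*For $N=2$, the error term may be replaced by $2\kappa(\|u_1\|\|u_2\|+\|w_1\|\|w_2\|)$.*

For $\kappa=0$ this says that $\mathfrak t$ is a closed positive quadratic form.

**Lemma 3.2 (Unbalanced triangle inequality).** *For each $\theta>0$ there is $C_\theta$, depending only on $\theta$ and $\kappa$, such that*
$$
\mathfrak q[u+v]\le(1+\theta)\,\mathfrak q[u]+C_\theta\,\mathfrak q[v]\qquad(u,v\in\mathcal H).
$$

Both lemmas are proved in Appendix A.

### 3.3 The Finiteness Domain

**Definition 3.3 (Closed norm).** A *closed norm* on $\mathcal H$ is an lsc, absolutely homogeneous, subadditive map $\|\cdot\|_X:\mathcal H\to[0,\infty]$ with $\|v\|\le\|v\|_X$. Its domain is $X=\{v:\|v\|_X<\infty\}$. It is *separable* if $X$ is separable in this norm.

The balls $B(u,\delta)=\{v:\|v-u\|_X\le\delta\}$ of a closed norm are convex, bounded and closed in $\mathcal H$.

**Theorem 3.4 (Normability).** *There are a closed norm $\|\cdot\|_X$ and a constant $C$, depending only on $\kappa$, such that*
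$$
\|v\|_X^2\le\mathfrak q[v]\le C\,\|v\|_X^2\qquad(v\in\mathcal H).
$$

*Proof sketch.* A row of a Hadamard matrix splits $2^k$ vectors of cost at most one into two halves whose means differ by a vector of cost $O(k2^{-k})$. Repeated halving writes the mean as one of the vectors plus a rapidly convergent series, which Lemma 3.2 sums. The full proof is in Appendix B.1. ∎

In particular, $\mathfrak q[\sum_ip_iv_i]\le C\sum_ip_i\mathfrak q[v_i]$ for every finite probability vector $(p_i)$, however many terms it has.

**Theorem 3.5 (Separability and continuity).** *The norm in Theorem 3.4 is separable, and $\mathfrak t$ is continuous on $(X,\|\cdot\|_X)$.*

*Proof sketch.* Continuity comes from Lemma 3.2. For separability, approximating both $u$ and $\mathfrak t[u]$ leaves a remainder of cost $O(\|u\|^2)$. The remainder is small in $\mathcal H$, so a second approximation makes the cost small too. The full proof is in Appendix B.2. ∎

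## 4 Exact Discretization of Continuous Ensembles

This section replaces a continuous family of branches by a countable one without changing the average state.

### 4.1 Review of Conditional Means

Let $\psi$ be a bounded random vector in $\mathcal H$. We use two standard facts. First, if $\psi$ lies almost surely in a closed convex set, then so does $\mathbb E\psi$. Second, if $\phi=\mathbb E[\psi\mid i]$ for a countably valued random variable $i$, then
$$
\mathbb E\,\mathsf P_\psi=\mathbb E\,\mathsf P_\phi+\mathbb E\,\mathsf P_{\psi-\phi}.\tag{2}
$$
The cross terms vanish because $\mathbb E[\psi-\phi\mid i]=0$.

For a probability measure $\nu$ on $\mathcal H$ with $\int\|v\|^2d\nu<\infty$, write $M(\nu)=\int\mathsf P_v\,d\nu(v)$.

### 4.2 A Countable Sampler

Throughout this subsection, $\|\cdot\|_X$ is any separable closed norm. Its open sets are countable unions of balls, so they are Borel subsets of $\mathcal H$.

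**Lemma 4.1 (Local discretization).** *Let $u\in X$, and let $\nu$ be a probability measure concentrated on $B(u,\delta)$. There is a probability measure $\nu'$, concentrated on a countable subset of $B(u,4\delta)$, with $M(\nu')=M(\nu)$.*

*Proof.* Let $\psi$ have law $\nu$, and put $m=\mathbb E\psi\in B(u,\delta)$. Starting from $\psi_1=\psi-m$, we construct random vectors with
$$
\|\psi_k\|_X\le2^{2-k}\delta\quad\text{almost surely}.
$$
The bound holds for $k=1$. Given $\psi_k$, cover $X$ by a sequence of balls of radius $2^{-k}\delta$, and let $i_k$ be the index of the first ball containing $\psi_k$. Put
$$
\phi_k=\mathbb E[\psi_k\mid i_k],\qquad\psi_{k+1}=\psi_k-\phi_k .
$$
The vector $\phi_k$ takes countably many values. Since balls are closed and convex, $\|\phi_k\|_X\le2^{2-k}\delta$, and $\phi_k$ lies in the ball with index $i_k$. Hence $\|\psi_{k+1}\|_X\le2^{1-k}\delta$, as required.

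Apply (2) at each step. Since $\mathbb E\|\psi_k\|^2\to0$, we obtain
$$
M(\nu)=\mathsf P_m+\sum_{k\ge1}\mathbb E\,\mathsf P_{\phi_k}\tag{3}
$$
in trace norm.

Now toss a fair coin until it shows heads, and let $K$ be the number of tosses. Let $s=\pm1$ be a uniform sign. Take $K$, $s$ and $\psi$ independent, and let $\nu'$ be the law of
$$
\psi'=m+s\,2^{K/2}\phi_K .
$$
This vector takes countably many values. The sign cancels the cross terms, and $\Pr[K=k]=2^{-k}$ cancels the factor $2^k$. So $\mathbb E\,\mathsf P_{\psi'}$ equals the right side of (3). Finally,
$$
\|\psi'-u\|_X\le\delta+2^{2-K/2}\delta\le(1+2^{3/2})\,\delta<4\delta .\qquad∎
$$

**Theorem 4.2 (Exact discretization).** *Let $r:X\setminus\{0\}\to[0,\infty)$ be continuous for $\|\cdot\|_X$. Let $\nu$ be a probability measure concentrated on $X\setminus\{0\}$ with $\int\|v\|^2d\nu<\infty$. For every $\varepsilon>0$ there is a probability measure $\nu'$, concentrated on a countable subset of $X\setminus\{0\}$, such that*
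$$
M(\nu')=M(\nu),\qquad\int r\,d\nu'\le\int r\,d\nu+\varepsilon .
$$

*Proof.* For each nonzero $u\in X$, choose $\delta_u>0$ so that $B(u,4\delta_u)$ avoids $0$ and $r$ varies by at most $\varepsilon$ on it. By separability, countably many of the smaller balls $B(u_i,\delta_{u_i})$ cover $X\setminus\{0\}$. Make them disjoint to obtain Borel sets $\Omega_i\subseteq B(u_i,\delta_{u_i})$, and discard those of measure zero.

Let $\nu_i$ be $\nu$ conditioned on $\Omega_i$, and let $\nu_i'$ be given by Lemma 4.1. Both are concentrated on $B(u_i,4\delta_{u_i})$, so $\int r\,d\nu_i'\le\int r\,d\nu_i+\varepsilon$. Take $\nu'=\sum_i\nu(\Omega_i)\nu_i'$. ∎

### 4.3 Countable Ensembles Suffice

**Theorem 4.3 (Main theorem).** *Let $F$ be an almost affine cost, $\mu$ an ensemble with $\int F\,d\mu<\infty$, and $\varepsilon>0$. There is a countable ensemble $\mu'$ with*
$$
\bar\mu'=\bar\mu,\qquad\int F\,d\mu'\le\int F\,d\mu+\varepsilon .
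$$
*If $\mu$ is pure, then $\mu'$ can be taken pure. Consequently $F^d=F^c$, the two convex roofs of $F$ coincide, and all these functions are lsc.*

*Proof.* Suppose first that $\mu$ is pure. Assign to each pure state $\sigma$ the unit vector $\sigma e_n/\|\sigma e_n\|$, where $e_n$ is the first vector of a fixed orthonormal basis with $\sigma e_n\ne0$. This map is Borel. The image $\nu$ of $\mu$ satisfies
$$
M(\nu)=\bar\mu,\qquad\int\mathfrak t\,d\nu=\int F\,d\mu<\infty .
$$
Thus $\nu$ is concentrated on $X\setminus\{0\}$, where $X$ is the space from Theorem 3.4. By Theorem 3.5, we may apply Theorem 4.2 with $r=\mathfrak t$. Write the resulting measure as $\nu'=\sum_jp_j\delta_{v_j}$.

Let $\mu'$ give weight $p_j\|v_j\|^2$ to the state $\mathsf P_{v_j}/\|v_j\|^2$. These weights sum to $\operatorname{tr}M(\nu')=1$. The average state is $M(\nu')=\bar\mu$. By homogeneity, $\int F\,d\mu'=\int\mathfrak t\,d\nu'$, which gives the bound.

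For general $\mu$, identify $\mathcal H\otimes\mathcal H$ with the Hilbert–Schmidt operators on $\mathcal H$. The vector $\sqrt\sigma$ then purifies $\sigma$. It depends continuously on $\sigma$, by the Powers–Størmer inequality $\|\sqrt\sigma-\sqrt\tau\|_2^2\le\|\sigma-\tau\|_1$. So $\mu$ lifts to a pure ensemble on $\mathcal H\otimes\mathcal H$. Apply the pure case to the almost affine cost $F\circ\operatorname{tr}_2$, and take the partial trace of each member of the result.

This proves that each discrete infimum is at most its continuous counterpart. The reverse inequalities are immediate, and Fact 2.1 gives lower semicontinuity. ∎

## 5 Lower Semicontinuity of c-Squashed Entanglement

We now specialize the main theorem to mutual information.

### 5.1 Review of Squashed Measures

The squashed entanglement [10, 13] is
$$
E_{\mathrm{sq}}(\rho)=\tfrac12\inf\{I(A{:}B|E)_\omega:\operatorname{tr}_E\omega=\rho\},
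$$
where $E$ is separable and infinite-dimensional [8]. Restricting $E$ to a countable classical register gives $E_{\mathrm{csq}}$ [10, 11, 12]. In our notation, $E_{\mathrm{csq}}=F^d$ for $F=\frac12I(A{:}B)$. The multipartite versions in [12] replace $I(A{:}B)$ by
$$
\sum_{k=2}^m I(A_1\cdots A_{k-1}{:}A_k)
\qquad\text{or}\qquad
\sum_{k=1}^{m-1} I(A_k{:}A_{k+1}\cdots A_m\,|\,A_1\cdots A_{k-1}).
$$
These measures are convex under countable mixtures, as one sees by recording the index of the mixture in the conditioning system (see also [3]).

### 5.2 The Result

**Theorem 5.1.** *The following statements hold without any assumption on entropies or energy.*

1. *$E_{\mathrm{csq}}$ is lsc on $\mathcal S(\mathcal H_{AB})$, and its value is unchanged if continuous ensembles are admitted. The same is true of both multipartite versions.*
2. *For finite-rank projections $P_n\uparrow I_A$ and $Q_n\uparrow I_B$,*
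$$
E_{\mathrm{csq}}(\rho)=\lim_{n\to\infty}E_{\mathrm{csq}}\big((P_n\otimes Q_n)\rho(P_n\otimes Q_n)\big).
$$

*Proof.* By Lemma 2.4 and closure under sums and partial traces, each of the costs above is almost affine. Theorem 4.3 gives (1).

For (2), denote the compressed operator by $\rho_n$. Compressing each member of a decomposition of $\rho$ gives a decomposition of $\rho_n$. By Fact 2.3 its cost is no larger, so $E_{\mathrm{csq}}(\rho_n)\le E_{\mathrm{csq}}(\rho)$. Since $\rho_n\to\rho$ in trace norm, (1) gives $\liminf_nE_{\mathrm{csq}}(\rho_n)\ge E_{\mathrm{csq}}(\rho)$. ∎

Part (2) identifies the direct infinite-dimensional definition with the universal extension, in the sense of [8], of the finite-dimensional measure.

### 5.3 A Consequence for Squashed Entanglement

If $E_{\mathrm{sq}}$ is lsc, as conjectured in [8], then it satisfies Jensen's inequality. We can prove this consequence unconditionally.

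**Proposition 5.2.** *For every ensemble $\mu$ on $AB$, we have $E_{\mathrm{sq}}(\bar\mu)\le\int E_{\mathrm{sq}}\,d\mu$.*

*Proof.* The function $E_{\mathrm{sq}}$ is the infimum of a nonnegative Borel function over the fibres of a continuous surjection between Polish spaces. Such an infimum is universally measurable and has universally measurable $\varepsilon$-optimal selections [19, Propositions 7.47 and 7.50].

Assume the integral is finite. The image of $\mu$ under such a selection is an ensemble $\lambda$ on $ABE$ with
$$
\operatorname{tr}_E\bar\lambda=\bar\mu,\qquad\tfrac12\int I(A{:}B|E)\,d\lambda\le\int E_{\mathrm{sq}}\,d\mu+\varepsilon .
$$
Theorem 4.3 replaces $\lambda$ by a countable ensemble $(p_j,\omega_j)$ with the same average, at an extra cost of $\varepsilon$. Countable convexity then gives
$$
E_{\mathrm{sq}}(\bar\mu)\le\sum_jp_jE_{\mathrm{sq}}(\operatorname{tr}_E\omega_j)\le\tfrac12\sum_jp_jI(A{:}B|E)_{\omega_j}\le\int E_{\mathrm{sq}}\,d\mu+2\varepsilon .\qquad∎
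$$

## 6 Case Study: A Dyadic Separable State

Separable states without a countable product decomposition were first constructed in [4]. We give an example in which every countable pure decomposition consists of vectors with very heavy Schmidt tails.

**Model.** For $n\ge1$, let $\mathcal I_n$ be the set of half-open dyadic subintervals of $[0,1)$ of length $2^{-n}$. Let $I_n(x)$ be the one containing $x$. Take $\mathcal H_A=\mathcal H_B=\ell^2(\bigcup_n\mathcal I_n)$ and $a_n^2=1/(n(n+1))$. Define unit vectors and a separable state by
$$
\varphi_x=\sum_{n\ge1}a_n\,e_{I_n(x)},\qquad\rho_*=\int_0^1\mathsf P_{\varphi_x\otimes\varphi_x}\,dx .
$$
Write $s_1(v)\ge s_2(v)\ge\cdots$ for the Schmidt coefficients of $v$, which are its singular values as a matrix.

**Theorem 6.1.** *If $v\ne0$ and $\mathsf P_v\le\rho_*$, then $\sum_is_i(v)^p=\infty$ for every $p\in(0,1)$.*

*Proof.* Define $T:L^2[0,1)\to\mathcal H_{AB}$ by $Tf=\int f(x)\,\varphi_x\otimes\varphi_x\,dx$, so that $\rho_*=TT^\dagger$. By Douglas's lemma [20], $\mathsf P_v\le TT^\dagger$ implies $v=Tf$ for some $f$. Here $f\ne0$.

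The block of $v$ with row and column indices in $\mathcal I_n$ is diagonal, with entries $a_n^2\int_If$. Passing to a block does not increase singular values. Let $f_n$ be the function obtained by averaging $f$ over each interval of $\mathcal I_n$. Then
$$
\sum_is_i(v)^p\ \ge\ a_n^{2p}\sum_{I\in\mathcal I_n}\Big|\int_If\Big|^p=a_n^{2p}\,2^{n(1-p)}\int_0^1|f_n|^p .
$$
We have $f_n\to f$ almost everywhere, so Fatou's lemma gives $\liminf_n\int|f_n|^p\ge\int|f|^p>0$. The right side therefore tends to infinity. ∎

**Summary.** The defining ensemble of $\rho_*$ has zero mutual information, so $E_{\mathrm{csq}}(\rho_*)=0$. A countable ensemble of zero cost would consist of product states. Their spectral decompositions would give a nonzero product vector $v$ with $\mathsf P_v\le\rho_*$, contradicting Theorem 6.1. Hence the $\varepsilon$ in Theorem 4.3 cannot be removed.

## 7 Case Study: Rényi Entanglement of Formation

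Rényi entropies lie outside Definition 2.2, but Theorem 4.2 applies to any separable closed norm. This lets us determine exactly when countable ensembles suffice for them.

For a unit vector $v\in\mathcal H_{AB}$ and $\alpha\in[0,\infty]$, let $R_\alpha(v)$ be the Rényi entropy of order $\alpha$ of the distribution $(s_i(v)^2)_i$.

**Theorem 7.1 (Sharp threshold).** *Let $A$ and $B$ be infinite-dimensional. The discrete and continuous convex roofs of $R_\alpha$ agree on all states if and only if $\alpha\ge1/2$. For $\alpha<1/2$, their values at $\rho_*$ are $\infty$ and $0$, respectively.*

*Proof.* Suppose $\alpha<1/2$. The defining ensemble of $\rho_*$ has zero cost. By Theorem 6.1, every member of a countable pure decomposition has $R_\alpha=\infty$. For $\alpha>0$ take $p=2\alpha$, and for $\alpha=0$ note that the Schmidt rank is infinite.

The case $\alpha=1$ is the theorem of [2], and also follows from Theorem 4.3. For the remaining $\alpha\ge1/2$, let $\|\cdot\|_{2\alpha}$ be the Schatten norm. The homogeneous extension of the cost is
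$$
r(v)=\|v\|^2R_\alpha(v/\|v\|)=\frac{2\alpha}{1-\alpha}\,\|v\|^2\log\frac{\|v\|_{2\alpha}}{\|v\|},
$$
with coefficient $-2$ when $\alpha=\infty$.

For $1/2\le\alpha<1$, take $\|v\|_X=\|v\|_{2\alpha}$. This is a norm because $2\alpha\ge1$, and it dominates $\|v\|$. It is lsc because each singular value is continuous on $\mathcal H_{AB}$. It is separable because finite matrices are dense. For $\alpha>1$, take $\|v\|_X=\|v\|$.

In both cases $r$ is continuous on $X\setminus\{0\}$, and every pure ensemble of finite cost is concentrated on $X$. Apply Theorem 4.2 and normalize as in the proof of Theorem 4.3. ∎

**Summary.** Discretization fails exactly where the Schatten balls stop being convex. The convexity supplied by Theorem 3.4 is thus the essential input to the main theorem.

## 8 Related Work

**Closest works.** Two lines of work are closest to this one. First, [1] also works with closed extended-valued forms, their finiteness domains, and integration over continuous outcomes. That paper concerns program verification with linear costs and does not consider entanglement measures.

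Second, Shirokov developed the theory of discrete and continuous convex roofs [5]. He proved that they agree for the entanglement of formation when one of $\rho_A$, $\rho_B$, $\rho_{AB}$ has finite entropy. Ma, Shirokov and Zhang [2] removed that assumption. Their theorem is the case of Theorem 4.3 in which the ensemble is pure and the cost is the marginal entropy. We claim no novelty for that case or its consequences, such as the vanishing of $E_{\mathrm{sq}}$ and $E_{\mathrm{csq}}$ on all separable states. Our proofs do not rely on [2], but wherever Section 4 overlaps with their argument, the priority is theirs. The advance here is the treatment of arbitrary almost affine costs, including the mixed-state case left open in [3].

**Counterexamples.** Shirokov showed that concavity and lower semicontinuity alone do not force the two roofs to agree [5, Remark 6]. Theorem 7.1 locates this failure within the Rényi family. We make no novelty claim for its range $\alpha\ge1$.

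**Superpositions and convexity.** Lemmas 3.1 and 3.2 use the argument of Linden, Popescu and Smolin on the entanglement of superpositions [15], with the unbalanced weights of Gour [16]. Theorem 3.4 adapts the mechanism behind Kalton's theorem that a quasi-Banach space of type greater than one is normable [17]. The random level in Lemma 4.1 is a second-moment analogue of randomized multilevel debiasing [18].

## 9 Conclusions and Future Work

An almost affine cost behaves enough like a closed form for its finiteness domain to be a separable normed space. Continuous ensembles can then be discretized exactly, which proves that the c-squashed entanglement is lower semicontinuous.

The same question for the squashed entanglement and the conditional entanglement of mutual information remains open. For ensembles, Fact 2.1 produces a limiting probability measure, which conditional means then discretize. A sequence of quantum extensions may escape every fixed finite-dimensional conditioning system, and we do not know a replacement for conditional means in that setting.

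## Guide to the Appendices

Appendix A proves the two inequalities of Section 3.2. Appendix B derives Theorems 3.4 and 3.5 from them. Beyond Definition 2.2, no property of the cost is used.

## A Inequalities for Almost Quadratic Forms

### A.1 Proof of Lemma 3.1

For $s,t\ge0$, put
$$
b(s,t)=s\log\frac{s+t}{s}+t\log\frac{s+t}{t},
$$
where a term with zero prefactor is zero. By homogeneity, (1) says that each of $F(\sigma_1+\sigma_2)$ and $F(\sigma_1)+F(\sigma_2)$ is at most the other plus $\kappa\,b(\operatorname{tr}\sigma_1,\operatorname{tr}\sigma_2)$.

Given $N$ positive operators with traces $t_i$ and total trace $t$, add them one at a time. The errors telescope to
$$
\kappa\sum_it_i\log(t/t_i)\le\kappa\,t\log N .
$$
Use this once to bound $\sum_i\mathfrak t[u_i]$ in terms of $F(\sigma)$, and once to bound $F(\sigma)$ in terms of $\sum_j\mathfrak t[w_j]$. This proves the first claim.

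For $N=2$, use instead $b(s,t)\le2\sqrt{st}$, which follows from $\log(1+x)\le\sqrt x$. ∎

### A.2 Proof of Lemma 3.2

Choose $s\in(0,1]$ with $s^2+6\kappa s\le\theta$. We have
$$
\mathsf P_{u+v}+\mathsf P_{su-v/s}=(1+s^2)\,\mathsf P_u+(1+s^{-2})\,\mathsf P_v .\tag{4}
$$
Put $x=\|u\|$ and $y=\|v\|$. The two-term error in Lemma 3.1 is at most
$$
2\kappa\big[(x+y)(sx+y/s)+(s+1/s)xy\big]\le2\kappa\big[sx^2+4xy/s+y^2/s\big]\le6\kappa\big(sx^2+s^{-3}y^2\big).
$$
The last step uses $4xy/s\le2sx^2+2s^{-3}y^2$.

Apply Lemma 3.1 to (4) and drop the nonnegative term $\mathfrak t[su-v/s]$. Then add the inequality $\|u+v\|^2\le(1+s^2)x^2+(1+s^{-2})y^2$, which follows by taking the trace of (4). The result is
$$
\mathfrak q[u+v]\le(1+s^2+6\kappa s)\,\mathfrak q[u]+(1+s^{-2}+6\kappa s^{-3})\,\mathfrak q[v].\qquad∎
$$

## B Structure of the Finiteness Domain

### B.1 Proof of Theorem 3.4

Let $U=\{v:\mathfrak q[v]\le1\}$.

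**Step 1: Halving.** Let $v_1,\dots,v_N\in U$, where $N=2^k$ and $k\ge1$. Let $(H_{ji})$ be the Sylvester–Hadamard matrix of order $N$. Its first row consists of ones, and every other row has exactly $N/2$ entries equal to $+1$ and $N/2$ equal to $-1$. Put $w_j=N^{-1/2}\sum_iH_{ji}v_i$.

Orthogonality gives $\sum_j\mathsf P_{w_j}=\sum_i\mathsf P_{v_i}$. By Lemma 3.1,
$$
\sum_j\mathfrak q[w_j]\le N(1+2\kappa\log N).
$$
Since $N/(N-1)\le2$ and $\log N\le k$, some $j\ge2$ satisfies $\mathfrak q[w_j]\le2(1+2\kappa k)$. For this $j$, put $\Delta_k=-N^{-1/2}w_j$. Then
$$
\frac1N\sum_{i=1}^Nv_i=\frac2N\sum_{i:\,H_{ji}=1}v_i+\Delta_k,
\qquad
\mathfrak q[\Delta_k]\le2(1+2\kappa k)\,2^{-k}.\tag{5}
$$

**Step 2: Summation.** Let $v$ be the mean of $2^n$ elements of $U$, with repetitions allowed. Iterating (5) gives $v=\Delta_0+\Delta_1+\dots+\Delta_n$, where $\Delta_0\in U$. Thus the cost bound in (5) also holds for $k=0$.

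Apply Lemma 3.2 with $\theta=1/2$ to the pair $\Delta_{k+1}+\dots+\Delta_n$ and $\Delta_k$, successively for $k=0,\dots,n$. This yields
$$
\mathfrak q[v]\le C_{1/2}\sum_{k=0}^n(3/2)^k\,\mathfrak q[\Delta_k]\le2C_{1/2}\sum_{k\ge0}(1+2\kappa k)(3/4)^k=:C<\infty .
$$

**Step 3: The norm.** Let $\widetilde U$ be the closed convex hull of $U$ in $\mathcal H$. The means in Step 2 are dense in $\widetilde U$, and $\mathfrak q$ is lsc. Therefore
$$
U\subseteq\widetilde U\subseteq\{v:\mathfrak q[v]\le C\}.
$$
The set $\widetilde U$ is closed, convex, balanced, and contained in the unit ball of $\mathcal H$. Its gauge
$$
\|v\|_X=\inf\{t>0:v\in t\widetilde U\}
$$
is therefore a closed norm with unit ball $\widetilde U$. The two inclusions and homogeneity give $\|v\|_X^2\le\mathfrak q[v]\le C\|v\|_X^2$. ∎

### B.2 Proof of Theorem 3.5

**Continuity.** For $u,v\in X$ and $\theta>0$, Lemma 3.2 and Theorem 3.4 give
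$$
\mathfrak q[u+v]\le(1+\theta)\,\mathfrak q[u]+C_\theta C\,\|v\|_X^2 .
$$
So $\mathfrak q$ is upper semicontinuous on $X$. It is also lsc on $X$, because convergence in $X$ implies convergence in $\mathcal H$. Hence $\mathfrak q$ and $\mathfrak t=\mathfrak q-\|\cdot\|^2$ are continuous on $X$.

**Separability.** The graph $\{(v,\mathfrak t[v]):v\in X\}$ is a subset of the separable metric space $\mathcal H\times\mathbb R$. Choose a countable set $D\subseteq X$ whose graph is dense in it.

Given $u\in X$, take $d_n\in D$ with $\|d_n-u\|\to0$ and $\mathfrak t[d_n]\to\mathfrak t[u]$. Apply Lemma 3.1 to $\mathsf P_{u+d_n}+\mathsf P_{u-d_n}=2\mathsf P_u+2\mathsf P_{d_n}$. This gives
$$
\mathfrak t[u+d_n]+\mathfrak t[u-d_n]\le2\mathfrak t[u]+2\mathfrak t[d_n]+4\kappa\log2\,\big(\|u\|^2+\|d_n\|^2\big).
$$
Lower semicontinuity gives $\liminf_n\mathfrak t[u+d_n]\ge\mathfrak t[2u]=4\mathfrak t[u]$, and this number is finite. It follows that
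$$
\limsup_n\mathfrak q[u-d_n]\le8\kappa\log2\,\|u\|^2\le6\kappa\|u\|^2 .
$$
Thus, for every $u\in X$ and $\delta>0$, there is $d\in D$ with
$$
\|u-d\|\le\delta,\qquad\mathfrak q[u-d]\le6\kappa\|u\|^2+\delta^2 .\tag{6}
$$
Apply (6) to $u$, and then again to $u-d\in X$. We obtain $d,d'\in D$ with
$$
\|u-d-d'\|_X^2\le\mathfrak q[u-d-d']\le(6\kappa+1)\,\delta^2 .
$$
The countable set $D+D$ is therefore dense in $X$. ∎
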